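\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Reg}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Dom}{Dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\sloppy
\title[Localization of zeros and multiplication by $z$]
{Localization of zeros and the domain of multiplication in de Branges spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abakumov, Baranov and Belov characterized the spaces of Cauchy transforms with localized
zeros: every de Branges subspace of dimension greater than one must have a de Branges
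subspace of codimension one. Equivalently, the Hamiltonian is made of indivisible intervals
which accumulate only on the left. We give a short proof, by showing that localization
fails exactly when multiplication by $z$ is densely defined in some nonzero subspace.
For the basic forms of localization no separation of the spectrum is needed. The method
also yields the description of strong localization and the ordering of attraction sets.
\end{abstract}

\keywords{Cauchy transforms, de Branges spaces, zeros of entire functions,
multiplication operator, canonical systems}
\subjclass{30D15, 46E22, 34B20, 41A30}
\maketitle

\section{Introduction and main results}

In the familiar Hilbert spaces of entire functions one may prescribe infinitely many zeros
at will, provided that they tend to infinity fast enough. E.~Abakumov, A.~Baranov and
Yu.~Belov \cite{abb} discovered that in some de Branges spaces this is impossible: almost
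all zeros of every function cling to a fixed real sequence. Their main theorem recognizes
such spaces from the chain of subspaces, and hence from the Hamiltonian of the associated
canonical system.

The aim of this paper is to give an elementary proof of that theorem. It rests on two
limits as $\lambda\to\infty$,
$$
\Big(1-\frac z\lambda\Big)G\to G\qquad\text{and}\qquad
\Big(1-\frac z\lambda\Big)^{-1}G\to G.
$$
The first one creates zeros wherever we like when multiplication by $z$ is densely
defined. The second one turns misplaced zeros of $G$ into a subspace in which
multiplication by $z$ is densely defined.

\subsection{Cauchy transforms and de Branges spaces}
Let $T\subset\RR$ be an infinite set without finite accumulation points, and let
$\mu=\sum_{t\in T}\mu_t\delta_t$, where $\mu_t>0$ and $\sum_t\mu_t/(1+t^2)<\infty$.
Fix an entire function $A$, real on $\RR$, whose zeros are simple and form the set $T$. Put
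$$
\Ca u(z)=\int\frac{u(t)\,d\mu(t)}{z-t},\qquad
\HH=\{A\,\Ca u:\ u\in L^2(\mu)\},\qquad \|A\,\Ca u\|=\|u\|_{L^2(\mu)}.
$$
The spaces $\HH$ so obtained are the infinite-dimensional de Branges spaces $\HH(E)$,
where $E$ is a Hermite--Biehler function without real zeros. As in \cite{abb}, the zeros
of $\Ca u$ are understood to be those of the entire function $A\,\Ca u$.

A linear subspace $X\subset\HH$, not necessarily closed, is \emph{symmetric} if it contains
$F^*(z)=\overline{F(\bar z)}$ along with $F$. It has the \emph{division property} if
$F/(z-w)\in X$ whenever $F\in X$, $w\in\CC$ and $F(w)=0$. A \emph{de Branges subspace} is a
nonzero closed symmetric subspace with the division property. By \cite[Theorem 23]{br},
these are just the spaces $\HH(E_1)$, with $E_1$ free of real zeros, which lie
isometrically in $\HH$.

For $0<\delta\le1$ and an integer $M\ge0$ we write
\begin{equation}\label{discs}
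r_t=\delta(1+|t|)^{-M},\qquad D_t=D(t,r_t),\qquad
\Omega=\CC\setminus\bigcup_{t\in T}D_t,
\end{equation}
where $D(w,r)$ is the open disc with center $w$ and radius $r$. Let
$d_t=\min\{1,\dist(t,T\setminus\{t\})\}$. We call the discs \eqref{discs} \emph{small} if
$\sum_t r_t/d_t\le1/4$; their closures are then disjoint. The set $T$ is
\emph{power separated} if $d_t\ge c(1+|t|)^{-N}$ for some $c,N>0$. In this case $T$ has
$O(R^{N+1})$ points in $[-R,R]$, so the discs are small if $M\ge 2N+2$ and $\delta$ is
close to $0$.

\subsection{The localization property}
One new notion is needed.

\begin{definition}
For a linear subspace $X\subset\HH$ put $\Dom X=\{F\in X: zF\in X\}$. We call $X$
\emph{flexible} if $X\neq\{0\}$ and $\Dom X$ is dense in $X$.
\end{definition}

\begin{theorem}\label{main}
Consider the following statements.
\begin{enumerate}
\item[(i)] There is an unbounded set $S\subset\CC$ in which every nonzero $F\in\HH$ has
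only finitely many zeros.
\item[(ii)] Every nonzero $F\in\HH$ has only finitely many zeros outside
$\bigcup_{t\in T}D(t,1)$.
\item[(iii)] There are disjoint discs $\Delta_t$ centered at the points $t\in T$ such that
every nonzero $F\in\HH$ has finitely many zeros outside their union, and at most one zero
in all but finitely many of them.
\item[(iv)] Every nonzero $F\in\HH$ has only finitely many multiple zeros.
\item[(v)] Every de Branges subspace of dimension greater than one contains a de Branges
subspace of codimension one.
\item[(vi)] $\HH$ has no flexible subspace.
\end{enumerate}
For any $T$, statements {\rm(i), (ii), (v)} and {\rm(vi)} are equivalent. If $T$ is power
separated, then all six are equivalent.
\end{theorem}

When (i) holds, $\HH$ is said to have the \emph{localization property}. For power separated
$T$, the equivalence of (i)--(v) is the content of \cite[Theorems 1.1 and 1.5]{abb}.
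Criterion (vi) and the statement for arbitrary $T$ appear to be new.

\subsection{Strong localization and attraction sets}
In this subsection $T$ is power separated. The space $\HH$ has the \emph{strong
localization property} if there are disjoint discs $\Delta_t$ centered at the points
$t\in T$ such that every nonzero $F\in\HH$ has exactly one zero in all but finitely many
of them.

\begin{theorem}[{\cite[Theorems 1.2 and 1.6]{abb}}]\label{strong}
For power separated $T$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\HH$ has the strong localization property;
\item[(b)] $\HH$ has the localization property, and all its de Branges subspaces have
finite codimension;
\item[(c)] the polynomials form a dense subspace of $L^2(\mu)$.
\end{enumerate}
\end{theorem}

The first half of (b) is omitted in \cite{abb}. It follows from the second half by
de Branges' description of the chain of subspaces \cite[Theorem 40]{br}: a subspace
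violating (v) contains a strictly increasing sequence of de Branges subspaces, and these
have infinite codimension. We will not use this remark.

If $\HH$ has the localization property, fix small discs and let the \emph{attraction set}
$T_F$ of a nonzero $F\in\HH$ consist of those $t$ for which $F$ has a zero in $D_t$. By
Proposition \ref{few} below, another choice of small discs changes $T_F$ by a finite set.

\begin{theorem}[{\cite[Theorem 1.3]{abb}}]\label{order}
Let $T$ be power separated and let $\HH$ have the localization property. For any nonzero
$F,G\in\HH$, one of the sets $T_F\setminus T_G$ and $T_G\setminus T_F$ is finite.
\end{theorem}

\subsection{Canonical systems}
Let $H$ be a Hamiltonian on $[0,L]$, that is, a measurable function whose values are real
nonnegative $2\times2$ matrices of trace one. Define $E_x=A_x-iB_x$ by
$$
\frac{\partial}{\partial x}(A_x,B_x)\begin{pmatrix}0&-1\\1&0\end{pmatrix}
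=z\,(A_x,B_x)H(x),\qquad (A_0,B_0)=(1,0).
$$
We make the usual assumption that $E_x$ is nonconstant for $x>0$, and put
$\HH(E_0)=\{0\}$. The spaces $\HH(E_L)$ are the \emph{regular} de Branges spaces. An
\emph{indivisible interval} is a maximal open interval on which $H$ is a.e.\ equal to a
constant matrix of rank one. Let $\Reg$ be the closed set of those points of $[0,L]$ which
lie in no indivisible interval.

To pass from subspaces to Hamiltonians we use the same classical dictionary as \cite{abb};
see \cite[Theorems 35, 37, 38, 40]{br} or \cite{rom}. It says that \emph{the de Branges
subspaces of $\HH(E_L)$ are the spaces $\HH(E_x)$ with $x\in\Reg\setminus\{0\}$, that they
increase with $x$, and that}
\begin{equation}\label{dict}
\dim\big(\HH(E_y)\ominus\HH(E_x)\big)=\#\big(\Reg\cap(x,y]\big),\qquad x,y\in\Reg,\quad x<y,
\end{equation}
where both sides may be infinite. The dictionary is used only in the next proof.

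\begin{theorem}[{\cite[Theorem 1.7]{abb}} for power separated $T$]\label{canon}
Let $\HH=\HH(E_L)$.
\begin{enumerate}
\item[(1)] $\HH$ has the localization property if and only if each point of $(0,L]$ lies in
an indivisible interval or is the right end of one. In this case the indivisible intervals
cover $[0,L]$ up to a countable set.
\item[(2)] If $T$ is power separated, then $\HH$ has the strong localization property if
and only if there are points $L=x_0>x_1>\dots$, tending to $0$, such that all the intervals
$(x_{n+1},x_n)$ are indivisible.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{dict}, statement (v) says that every $y\in\Reg\setminus\{0\}$ has an immediate
predecessor in $\Reg$, that is, $y$ is the right end of an indivisible interval. Then
$\Reg$ is countable, and Theorem \ref{main} gives (1).

Since $\dim\HH=\infty$, the closed set $\Reg$ is infinite. So, by \eqref{dict}, all
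de Branges subspaces have finite codimension if and only if $\Reg\setminus\{0\}$ is a
sequence decreasing to $0$. By (1) such a space has the localization property, and Theorem
\ref{strong} gives (2).
\end{proof}

\subsection{Earlier proofs}
In \cite{abb}, the equivalence of (i)--(iv) is obtained by moving zeros with lacunary
infinite products and applying de Branges' membership criterion \cite[Theorem 26]{br}.
To get (v) from localization, the authors estimate phase functions, so as to transfer power
separation to the spectra of subspaces. For the converse they invoke the de Branges
Ordering Theorem, distribute the factors of a lacunary product over the whole chain, and
run an induction along the chain. Their later paper \cite{abb2} allows complex $T$. It
shortens the proof of the equivalence of the forms of localization, with tools of the same
kind, and does not consider (v). It also contains an elementary proof of Theorem
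\ref{order}, by a study of the Hadamard factorizations in a pencil of functions.

Our proof of Theorem \ref{main} occupies Sections \ref{prel} and \ref{proof}. It uses no
infinite products, no membership criterion, no spectral measures of subspaces and no
ordering theorem. Several of its ingredients are known. Lemma \ref{codim} goes back to
de Branges \cite[Theorem 29]{br}; we include a proof. Proposition \ref{many} is a
Mittag-Leffler type iteration, akin to the proof that the domains of the powers of a
densely defined closed symmetric operator with finite deficiency have a dense intersection
\cite{sch}. The device of dividing out finitely many zeros to gain polynomial decay comes
from \cite{abb}. In \cite[Section 6.2]{abb} it is also deduced from (v), in a special case,
that a function with all its polynomial multiples in $\HH$ is an obstacle to localization.

In Section \ref{strsec}, the idea of moving zeros onto $T$ and the proof of
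(c)$\Rightarrow$(a) are taken from \cite{abb}. The relation between moments of $\mu$,
density of polynomials and subspaces of finite codimension was studied by Baranov
\cite{bar}. Section \ref{ordsec} uses difference quotients familiar from de Branges' proof
of the Ordering Theorem, and its last step parallels the last step in \cite{abb,abb2}.

\medskip
\textbf{Notations.} We write $U\lesssim V$ if $U\le CV$ with a constant $C$ independent of
the variables. A polynomial $q$ \emph{divides} $F$ if $F/q$ is entire. References to
\cite{abb} follow the numbering of the arXiv version.

\section{Division and multiplication by $z$}\label{prel}

Convergence in $\HH$ implies locally uniform convergence, and $F\mapsto F^*$ is an isometry
of $\HH$. If $F=A\,\Ca u$, then $F(t)=A'(t)\mu_tu(t)$ on $T$, so
\begin{equation}\label{norm}
\|F\|^2=\int|F|^2\,d\nu,\qquad \nu=\sum_{t\in T}\frac{\delta_t}{\mu_tA'(t)^2}.
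\end{equation}
The identity $\Ca u(z)-\Ca u(w)=(z-w)\,\Ca\big(\frac{u}{t-w}\big)(z)$, valid when
$w\notin T$ or $u(w)=0$, shows that $\HH$ has the division property and that division by
$z-w$ is continuous on $\{F\in\HH:F(w)=0\}$. Expanding in partial fractions, we see that
in any subspace $X$ with the division property
\begin{equation}\label{rat}
F\in X,\quad R\text{ rational and bounded at }\infty,\quad FR\text{ entire}
\quad\Longrightarrow\quad FR\in X.
\end{equation}

The following fact is standard.

\begin{lemma}\label{dense}
Let $V$ be a dense linear subspace of a normed space $Y$, and let $Z\subset Y$ be a closed
subspace of finite codimension. Then $V\cap Z$ is dense in $Z$.
\end{lemma}

\begin{proof}
The space $V$ maps onto $Y/Z$, so $Z$ has a finite-dimensional complement inside $V$. The
corresponding projection onto $Z$ is continuous and maps $V$ into $V\cap Z$.
\end{proof}

In particular, if $X$ has the division property, then so does $\overline X$: apply the lemma
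with $V=X$ and $Z=\{F\in\overline X:F(w)=0\}$, and use the continuity of division.

\begin{lemma}\label{codim}
A de Branges subspace $\KK$ with $\dim\KK>1$ contains a de Branges subspace of codimension
one if and only if $\KK$ is not flexible.
\end{lemma}

\begin{proof}
If $F\in\KK$ and $F(w)=0$, then $G=F/(z-w)$ lies in $\Dom\KK$, since $zG=F+wG$. Hence
$\Dom\KK$ is nonzero and has the division property. It is clearly symmetric, so its closure
is a de Branges subspace. Let $h\in\KK$ be orthogonal to $\Dom\KK$ and let $h(i)=0$. Then
$g=h/(z-i)\in\Dom\KK$, and \eqref{norm} gives $0=\operatorname{Im}(h,g)=-\|g\|^2$. Thus
evaluation at $i$ is injective on $\KK\ominus\overline{\Dom\KK}$, and $\overline{\Dom\KK}$
has codimension one unless $\KK$ is flexible.

Conversely, let $\KK_1=\ker\varphi$ be a de Branges subspace of codimension one in $\KK$.
Suppose that $F\in\Dom\KK$ and $\varphi(F)\ne0$. For $w=\varphi(zF)/\varphi(F)$ we have
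$(z-w)F\in\KK_1$, and so $F\in\KK_1$ by division, which is absurd. Hence
$\Dom\KK\subset\KK_1$, and $\KK$ is not flexible.
\end{proof}

Finally, we record two estimates for the discs \eqref{discs}. For $t\in T$ and
$\lambda\notin D_t$,
\begin{equation}\label{out}
\Big|\frac{\lambda}{\lambda-t}\Big|\le1+\frac{|t|}{r_t}\le\delta^{-1}(1+|t|)^{M+1}.
\end{equation}
If the discs are small, $s,t\in T$ are distinct and $\lambda\in D_s$, then
$|t-\lambda|\ge d_s/2$, and so
\begin{equation}\label{in}
\Big|\frac{t-s}{t-\lambda}\Big|\le1+\frac{2r_s}{d_s}\le2.
\end{equation}

\section{Localization and flexible subspaces}\label{proof}

Here we prove Theorem \ref{main}. We show that (v) implies (vi), that (vi) implies the
statements about zeros, and that each of these implies (v).

\subsection{Subspaces of Codimension One $\Longrightarrow$ No Flexible Subspaces}
Suppose that (vi) fails, and let $\KK$ be the closed linear span of all flexible subspaces.
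The domains of these subspaces lie in $\Dom\KK$, so $\KK$ is itself flexible. It is
symmetric, because $F\mapsto F^*$ takes flexible subspaces to flexible ones.

Let $F\in\KK$, $F(w)=0$ and $G=F/(z-w)$. Since $zG=F+wG$, the domain of $\KK+\CC G$
contains both $G$ and $\Dom\KK$. Therefore $\KK+\CC G$ is flexible, and $G\in\KK$.

Thus $\KK$ is a flexible de Branges subspace. It is not one-dimensional, since a
one-dimensional space has zero domain. By Lemma \ref{codim}, (v) fails.

\subsection{No Flexible Subspaces $\Longrightarrow$ Localization}

\begin{lemma}\label{approx}
Let $G\in\HH$ be nonzero. Suppose that there are rational functions $\rho_k$ vanishing at
$\infty$ such that $G\rho_k$ are entire and $G\rho_k\to G$ in $\HH$. Then $\HH$ has a
flexible subspace.
\end{lemma}

\begin{proof}
Let $X$ consist of all entire functions $GR$ with $R$ rational and bounded at $\infty$. By
\eqref{rat}, $X\subset\HH$. Those $GR$ for which $R(\infty)=0$ belong to $\Dom X$. Hence
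$X=\CC G+\Dom X$, and $G$ is a limit of elements of $\Dom X$.
\end{proof}

\begin{proposition}\label{few}
Assume {\rm(vi)}, and let $F\in\HH$ be nonzero. For any discs \eqref{discs}, $F$ has only
finitely many zeros in $\Omega$. If the discs are small, then all but finitely many of them
contain at most one zero of $F$, counting multiplicities.
\end{proposition}

\begin{proof}
If either assertion fails, then $F$ has infinitely many zeros. Dividing out $M+1$ of them,
we obtain $G\in\HH$ for which the same assertion fails and
$(1+|t|)^{M+1}G\in L^2(\nu)$.

In the first case $G$ has zeros $\lambda_k\to\infty$ in $\Omega$, and we put
$$
\rho_k(z)=\frac{\lambda_k}{\lambda_k-z}.
$$
In the second case there are $s_k\in T$, $s_k\to\infty$, and
$\lambda_k,\lambda_k'\in D_{s_k}$ such that $(z-\lambda_k)(z-\lambda_k')$ divides $G$. We put
$$
\rho_k(z)=\frac{\lambda_k}{\lambda_k-z}\cdot\frac{z-s_k}{z-\lambda_k'}
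$$
and note that the entire function $G\rho_k$ vanishes at $s_k$.

In both cases $G\rho_k\in\HH$ by \eqref{rat}, and $G\rho_k\to G$ pointwise. By \eqref{out}
and \eqref{in},
$$
|(G\rho_k)(t)|\le2\delta^{-1}(1+|t|)^{M+1}|G(t)|,\qquad t\in T.
$$
By \eqref{norm} and dominated convergence, $G\rho_k\to G$ in $\HH$. In view of Lemma
\ref{approx}, this contradicts (vi).
\end{proof}

Taking $\delta=1$ and $M=0$ we get (ii), and (ii) gives (i) with $S=\{iy:y\ge1\}$. If $T$ is
power separated, we may take small discs, and we get (iii) and (iv).

\subsection{Localization $\Longrightarrow$ Subspaces of Codimension One}

\begin{proposition}\label{many}
Let $\KK$ be a flexible de Branges subspace, and let $p_j(z)=(1-z/a_j)(1-z/b_j)$, where
$a_j,b_j\in\CC\setminus\{0\}$ tend to $\infty$. Then some nonzero $F\in\KK$ is divisible by
$p_j$ for infinitely many $j$.
\end{proposition}

\begin{proof}
For a nonzero polynomial $q$, the functions in $\KK$ divisible by $q$ form a closed subspace
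$\KK_q$ of finite codimension. Put $V=\{G\in\KK: zG,\ z^2G\in\KK\}$. If $G\in\Dom\KK$, then
by Lemma \ref{dense} the function $(z-i)G$ is a limit of functions
$G_k\in\KK_{z-i}\cap\Dom\KK$. The quotients $G_k/(z-i)$ lie in $V$ and tend to $G$. Hence
$V$ is dense in $\KK$.

Start with $q_0=1$ and any $F_0\in\KK$ of norm one. Given $F_m\in\KK_{q_m}$, use Lemma
\ref{dense} to find $G\in V\cap\KK_{q_m}$ with $\|G-F_m\|<2^{-m-2}$. Since $G\in V$, we have
$p_jG\in\KK$ and $p_jG\to G$ as $j\to\infty$. So we can choose $j$, larger than all the
indices chosen before, with $\|p_jG-F_m\|<2^{-m-2}$. Put $F_{m+1}=p_jG$ and
$q_{m+1}=p_jq_m$.

The sequence $F_m$ converges to a function of norm at least $1/2$ which belongs to every
$\KK_{q_m}$.
\end{proof}

Suppose that (v) fails. By Lemma \ref{codim} there is a flexible de Branges subspace, and
Proposition \ref{many} applies. Taking $a_j=b_j$ in any given unbounded set, we refute (i),
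hence (ii), and also (iv). Taking $a_j\ne b_j$ in the $j$-th of any given disjoint discs
$\Delta_t$, we refute (iii). Theorem \ref{main} is proved. \qed

\section{Strong localization and polynomial density}\label{strsec}

We now prove Theorem \ref{strong}. Fix small discs $D_t$. For $m\ge0$, let $X_m$ consist of
the entire functions $AR$, where $R$ is rational and $R(z)=O(|z|^{-m-1})$ at $\infty$.
Equivalently,
$$
X_m=\{A\,\Ca u:\ u\text{ is finitely supported},\ \ell_j(u)=0\text{ for }0\le j<m\},\qquad
\ell_j(u)=\int t^ju\,d\mu.
$$
Each $X_m$ is nonzero and symmetric, has the division property, and has finite codimension
in the dense subspace $X_0$ of $\HH$. So $\overline{X_m}$ is a de Branges subspace of finite
codimension.

\subsection{Strong Localization $\Longrightarrow$ Finite Codimension}
Let $\Delta_t$ be the discs provided by (a). If localization failed, Proposition \ref{many}
would give a nonzero function with two distinct zeros in infinitely many $\Delta_t$. Hence
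$\HH$ has the localization property.

Let $\KK$ be a de Branges subspace and let $F\in\KK$ be nonzero. By (a) and Proposition
\ref{few}, for all but finitely many $t$ the disc $\Delta_t$ contains a zero $\lambda_t$ of
$F$ with the following property: $\lambda_t$ is the only zero in some disc $D_s$, and
$\Delta_s$ also contains a zero. Here $s=t$. Indeed, otherwise
$\lambda_t\in D_s\setminus\Delta_s$, so $\Delta_s\subset D_s$ and $D_s$ contains two zeros.
Thus $\lambda_t\in D_t$ for all $t$ in a set $T'$ with $T\setminus T'$ finite.

By \eqref{rat}, the functions
$$
F_n(z)=F(z)\prod_{s\in T',\ |s|\le n}\frac{z-s}{z-\lambda_s}
$$
belong to $\KK$. They vanish at the points $s\in T'$ with $|s|\le n$, and by \eqref{in} we
have $|F_n|\le|F|\prod_s(1+2r_s/d_s)\le2|F|$ on $T$. Since $\sum_s|s-\lambda_s|<\infty$, the
products have a finite nonzero limit outside $\bigcup_{s\in T'}D_s$. By dominated
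convergence, $F_n$ tends in norm to a nonzero $G\in\KK$ vanishing on $T'$.

Then $G=A\,\Ca u$ with $u$ finitely supported, so $G/A$ is a nonzero rational function. By
\eqref{rat}, $X_m\subset\KK$ for large $m$. Therefore $\KK$ has finite codimension.

\subsection{Finite Codimension $\Longrightarrow$ Polynomial Density}
Assume (b), and identify $A\,\Ca u$ with $u$. By (vi), $X_m$ is not flexible. Since
$X_{m+1}\subset\Dom X_m$, the kernel $X_{m+1}$ of the functional $\ell_m$ on $X_m$ is not
dense in $X_m$. Hence $\ell_m$ is bounded on $X_m$. If $\ell_0,\dots,\ell_{m-1}$ are bounded
on $X_0$, then $X_m$ is relatively closed and of finite codimension in $X_0$, and so
$\ell_m$ is bounded on $X_0$ as well. By induction, $t^m\in L^2(\mu)$ for all $m$.

By Lemma \ref{dense}, $\overline{X_m}$ is the orthogonal complement of
$1,t,\dots,t^{m-1}$. Therefore $\bigcap_m\overline{X_m}$ is the orthogonal complement of all
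polynomials. This subspace has infinite codimension, is closed and symmetric, and has the
division property. By (b) it is zero.

\subsection{Polynomial Density $\Longrightarrow$ Strong Localization}
Let $F=A\,\Ca u$ be nonzero. By (c) there is a smallest $k$ with $c=\ell_k(u)\ne0$, and then
$$
z^{k+1}\Ca u(z)=c+\int\frac{t^{k+1}u(t)}{z-t}\,d\mu(t).
$$
For $z\in\Omega$ the integrand is dominated by $|t|^{k+1}|u(t)|/r_t\in L^1(\mu)$, so the
integral tends to zero as $z\to\infty$ in $\Omega$. Hence $|z^{k+1}F-cA|<|cA|$ on
$\partial D_t$ for large $|t|$. By Rouch\'e's theorem, $F$ has exactly one zero in each of
these discs. \qed

\section{Ordering of attraction sets}\label{ordsec}

It remains to prove Theorem \ref{order}. We may assume that $F$ and $G$ have infinitely
many zeros. After dividing out $M+1$ zeros of each, we may also assume that
$$
\Phi(t)=(1+|t|)^{M+1}\big(|F(t)|+|G(t)|\big)\in L^2(\nu).
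$$
By Proposition \ref{few}, neither function vanishes at distant points of $\Omega$.

\medskip
\noindent\emph{Step 1. One of $F/G$ and $G/F$ is bounded near $\infty$ in $\Omega$.}
Suppose not. Then there are $w_k\to\infty$ in $\Omega$ with
$\varepsilon_k=F(w_k)/G(w_k)\to0$. The functions
$$
F_k=\frac{w_k}{w_k-z}\,(F-\varepsilon_kG)
$$
belong to $\HH$, and $|F_k|\lesssim\Phi$ on $T$ by \eqref{out}. So $F_k\to F$ in $\HH$.
Exchanging $F$ and $G$, we obtain in the same way functions $G_k\to G$.

Let $X$ be the linear span of $F$, $G$ and all $F_k$, $G_k$. Since
$zF_k=w_k(F_k-F+\varepsilon_kG)$, we have $F_k\in\Dom X$, and likewise $G_k\in\Dom X$. Thus
$X$ is flexible, contrary to (vi).

\medskip
\noindent\emph{Step 2. If $G/F$ is bounded near $\infty$ in $\Omega$, then
$T_G\setminus T_F$ is finite.}
Otherwise there are $s_k\to\infty$ in $T_G\setminus T_F$ and zeros $\lambda_k\in D_{s_k}$ of
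$G$. By Proposition \ref{few} with $\delta/2$ in place of $\delta$, we have
$|\lambda_k-s_k|<r_{s_k}/2$ for large $k$. Put $\rho_k=\lambda_k/(\lambda_k-z)$.

For large $k$ the function $G\rho_k/F$ is analytic in the closure of $D_{s_k}$, and it is
$O(|\lambda_k|/r_{s_k})$ on the boundary. By the maximum principle,
$|(G\rho_k)(s_k)|\lesssim\Phi(s_k)$. At the other points of $T$ we have
$|G\rho_k|\lesssim\Phi$ by \eqref{out}. Hence $G\rho_k\to G$ in $\HH$, and Lemma
\ref{approx} contradicts (vi). \qed

\end{document}
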